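\documentclass[10pt, a4paper]{amsart}

\usepackage[top=2.5cm,bottom=2.5cm,left=3.7cm,right=3.7cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vy}{\mathbf{y}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Discrepancy of Fractional Jumps]{A Short Proof of the Discrepancy Bounds for Fractional Jump Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\psi$ be the fractional jump of a transitive automorphism of the projective $n$-space over $\F_p$. Amadio Guidi, Lindqvist and Micheli bounded the discrepancy of the sequences generated by $\psi$, for most initial values and all lengths at once. We give a short proof of their theorem, which uses only the Koksma--Sz\"usz inequality and the Weil bound in one variable. The proof also improves the dependence on the length of the sequence and on the size of the exceptional set.
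\end{abstract}

\maketitle

{\footnotesize\noindent\textbf{MSC2020 subject classification}: 11K38, 11K45, 11T23, 65C10, 37P25.}

\section{Introduction}

Many pseudorandom number generators iterate a permutation of a finite vector space, and their distribution is much better understood for a typical initial value than for a prescribed one. For the Inversive Congruential Generator (ICG), bounds of this kind were proved by Niederreiter and Shparlinski \cite{NS02} and refined by Shparlinski \cite{Sh11}. For polynomial systems see Ostafe \cite{Os10}.

Amadio Guidi, Lindqvist and Micheli \cite{ALM19} introduced fractional jumps, which extend the ICG from $\F_p$ to $\F_p^n$. Their main theorem \cite[Theorem 6.1]{ALM19} says that, outside a proportion $O(\Delta)$ of the initial values, the first $N$ overlapping $s$-tuples of outputs have discrepancy
\[
O_{s,n}\big((\Delta^{-2/3}N^{-1/3}+\Delta^{-1}p^{-1/4})(\log N)^s\log p\big),
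\]
with a similar bound for $s$-tuples of vectors. The later papers \cite{AM18,GM20} deal with the algebraic theory of fractional jumps, and we know of no other proof of this theorem.

In this paper we give a simpler proof. We keep the general plan of \cite{NS02,Sh11,ALM19}, which is to estimate a second moment over the initial value by the Weil bound and to combine it with the Koksma--Sz\"usz inequality. As in \cite{ALM19}, we shift each exponential sum so that its first term is linear. There are three simplifications.
\begin{itemize}
\item Transitivity enters through a count of points. The characterisation of transitive maps by their characteristic polynomials \cite[Theorem 3.4]{ALM19} and the subfield argument of \cite[Lemma 6.4]{ALM19} are not needed.
\item We sum along lines on which no denominator is constant, rather than along a coordinate direction. The Weil bound then applies on every line. This removes the analysis of degrees, leading coefficients and exceptional lines in \cite[Lemma 6.5]{ALM19}.
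\item We estimate the discrepancy only on blocks of at most $\sqrt p$ terms, and one weighted sum over dyadic blocks then controls every $N$. This replaces the second moment of long sums, the averaging over shifts of optimised length, and the separate exceptional sets for each scale.
\end{itemize}
The dyadic decomposition in the last step is the classical one of Rademacher \cite{Ra22} and Menshov \cite{Me23}, applied to a subadditive quantity as by G\'al and Koksma \cite{GK50}. Combining all scales into one weighted sum is also a known device, see for example \cite[Section 3]{LV11}.

The resulting bound is stronger than the one above: both powers of $\Delta$ become $\Delta^{-1/2}$, and $N^{-1/3}$ becomes $(N^{-1}\log 2N)^{1/2}$. The exponent $1/2$ of $N$ is also reached by the completion method of \cite{NS02}, see \cite[Section 3.3]{Os10}, but that method costs a factor $\log N$ in both terms and so does not recover the theorem of \cite{ALM19}.

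The paper is organised as follows. In Section \ref{jumps} we recall the construction and describe its iterates. In Section \ref{discrepancy} we state the bounds (Theorem \ref{main}), deduce the theorem of \cite{ALM19} (Corollary \ref{original}), and give the proof. We end with a summary and two questions.

\subsection*{Notation}

Throughout, $p$ is a prime, $n\ge1$ is an integer, $\N=\{0,1,2,\dots\}$, and $\PP^n$ is the set of $\F_p$-points of projective $n$-space. We represent $\F_p$ by $\{0,\dots,p-1\}$, so that $y/p\in[0,1)^r$ for $y\in\F_p^r$. We put $e_p(z)=\exp(2\pi i z/p)$. For a complex-valued function $F$ on $\F_p^n$ we write
\[
\E_x F(x)=p^{-n}\sum_{x\in\F_p^n}F(x),\qquad \|F\|_2=\big(\E_x|F(x)|^2\big)^{1/2}.
\]
For $\vh\in\Z^r$ we put $\|\vh\|_\infty=\max_j|h_j|$ and $\rho(\vh)=\prod_j\max\{|h_j|,1\}$. The constants implied by $\ll$ and $O$ depend only on the parameters shown as subscripts.

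\section{Fractional jumps and their iterates}\label{jumps}

Let $H\subseteq\PP^n$ be the hyperplane on which the last coordinate vanishes. We identify $\F_p^n$ with $\PP^n\setminus H$ via $x\mapsto[x:1]$. Let $\Psi$ be the automorphism of $\PP^n$ given by a matrix $M\in\GL_{n+1}(\F_p)$. It is called \emph{transitive} if it permutes $\PP^n$ in a single cycle.

\begin{definition}[{\cite[Section 2]{ALM19}}]
The \emph{fractional jump} of $\Psi$ is the map $\psi:\F_p^n\to\F_p^n$ which sends $x$ to the first of the points $\Psi(x),\Psi^2(x),\dots$ lying outside $H$.
\end{definition}

Thus $\psi$ is obtained by deleting the points of $H$ from the cycles of $\Psi$. In particular it is a permutation of $\F_p^n$.

For $i\ge1$, let $A_i(x)$ be the vector of the first $n$ entries of $M^i(x,1)^{\mathsf T}$, and let $b_i(x)$ be the last entry. All these entries are polynomials in $x$ of degree at most $1$, and $\Psi^i(x)=[A_i(x):b_i(x)]$.

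\begin{lemma}\label{iterates}
Let $\Psi$ be transitive and let $0\le L\le p$. Then none of $b_1,\dots,b_L$ is constant, and all but at most $Lp^{n-1}$ points $x\in\F_p^n$ satisfy
\[
b_i(x)\ne0\quad\text{and}\quad\psi^i(x)=\frac{A_i(x)}{b_i(x)}\qquad\text{for all } i\in\{1,\dots,L\}.
\]
\end{lemma}

\begin{proof}
If $b_i$ is constant, then $\Psi^i(H)=H$. The set $H\cup\Psi(H)\cup\dots\cup\Psi^{i-1}(H)$ is then invariant under $\Psi$, so it is all of $\PP^n$. Hence $i|H|\ge|\PP^n|=p|H|+1$, and $i>p$.

Each of $b_1,\dots,b_L$ therefore has $p^{n-1}$ zeros. If $x$ is not one of these zeros, then none of $\Psi(x),\dots,\Psi^L(x)$ lies in $H$, and so $\psi^i(x)=\Psi^i(x)$ for $i\le L$.
\end{proof}

\begin{remark}
The first assertion is a weak form of the classical fact that a Singer cycle is also transitive on hyperplanes \cite{Si38}. We make no other use of transitivity.
\end{remark}

\section{The discrepancy bounds}\label{discrepancy}

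From now on $\Psi$ is transitive and $\psi$ is its fractional jump. The \emph{discrepancy} of the points $\gamma_0,\dots,\gamma_{N-1}\in[0,1)^r$ is
\[
\sup_B\bigg|\frac{\#\{m:\gamma_m\in B\}}{N}-\operatorname{vol}(B)\bigg|,
\]
where $B$ runs over the boxes $\prod_{j=1}^r[\alpha_j,\beta_j)\subseteq[0,1)^r$.

For $x\in\F_p^n$, list the coordinates of $x,\psi(x),\psi^2(x),\dots$ one after another as $v_1(x),v_2(x),\dots$, so that
\[
\psi^m(x)=(v_{mn+1}(x),\dots,v_{mn+n}(x)),\qquad m\in\N.
\]
Following \cite{ALM19}, we write $D_{s,\psi}(N;x)$ and $D^n_{s,\psi}(N;x)$ for the respective discrepancies of the points
\[
\frac{(v_{m+1}(x),\dots,v_{m+s}(x))}{p}\in[0,1)^s
\quad\text{and}\quad
\frac{(\psi^m(x),\dots,\psi^{m+s-1}(x))}{p}\in[0,1)^{sn},
\]
where $0\le m<N$.

\begin{theorem}\label{main}
Let $s\ge1$ be an integer and let $\Delta>0$. All but at most $\Delta p^n$ initial values $x\in\F_p^n$ satisfy
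\begin{align*}
D_{s,\psi}(N;x)&\ll_{s,n}\Delta^{-1/2}\Big(\frac{\log 2N}{N}+\frac1{\sqrt p}\Big)^{1/2}(\log 2N)^{s}\log p,\\
D^n_{s,\psi}(N;x)&\ll_{s,n}\Delta^{-1/2}\Big(\frac{\log 2N}{N}+\frac1{\sqrt p}\Big)^{1/2}(\log 2N)^{sn}\log p,
\end{align*}
simultaneously for all $N$ with $1\le N\le p^n$.
\end{theorem}

\begin{corollary}[{\cite[Theorem 6.1]{ALM19}}]\label{original}
Let $s\ge1$ be an integer and let $\Delta>0$. All but at most $\Delta p^n$ initial values $x\in\F_p^n$ satisfy
\begin{align*}
D_{s,\psi}(N;x)&\ll_{s,n}(\Delta^{-2/3}N^{-1/3}+\Delta^{-1}p^{-1/4})(\log N)^{s}\log p,\\
D^n_{s,\psi}(N;x)&\ll_{s,n}(\Delta^{-2/3}N^{-1/3}+\Delta^{-1}p^{-1/4})(\log N)^{sn}\log p,
\end{align*}
simultaneously for all $N$ with $2\le N\le p^n$.
\end{corollary}

\begin{proof}
The statement is empty for $\Delta\ge1$. For $\Delta<1$ we have $\Delta^{-1/2}\le\Delta^{-2/3}\le\Delta^{-1}$. Moreover $(N^{-1}\log 2N)^{1/2}\ll N^{-1/3}$ and $\log 2N\le2\log N$.
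\end{proof}

\begin{remark}
The statement in \cite{ALM19} formally includes $N=1$, where the discrepancy is $1$ and $\log N=0$. There $\log N$ has to be read as $\log 2N$, and with this reading Theorem \ref{main} covers that case too.
\end{remark}

We quote two standard results, both of which are also used in \cite{ALM19}. They are the Koksma--Sz\"usz inequality and the Weil bound for rational functions.

\begin{theorem}[{\cite[Theorem 1.21]{DT97}}]\label{koksma}
Let $D$ be the discrepancy of $\gamma_0,\dots,\gamma_{N-1}\in[0,1)^r$. For every integer $Q\ge1$,
\[
ND\ll_r\frac NQ+\sum_{\substack{\vh\in\Z^r\\0<\|\vh\|_\infty\le Q}}\frac1{\rho(\vh)}\bigg|\sum_{m=0}^{N-1}\exp(2\pi i\,\vh\cdot\gamma_m)\bigg|.
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 2]{MM91}}]\label{weil}
Let $f,g\in\F_p[t]$ be nonzero and coprime, with $\deg f>\deg g$, and let $g$ have $\nu$ distinct roots in $\overline\F_p$. If $f/g\ne R^p-R$ for every $R\in\overline\F_p(t)$, then
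\[
\bigg|\sum_{t\in\F_p,\ g(t)\ne0}e_p\big(f(t)/g(t)\big)\bigg|\le(\deg f+\nu-1)\sqrt p.
\]
\end{theorem}

We need only the following case. If $c\in\F_p^*$ and $c_j,t_j\in\F_p$ are arbitrary, then
\begin{equation}\label{poles}
\bigg|\sum_{t\in\F_p\setminus\{t_1,\dots,t_k\}}e_p\Big(ct+\sum_{j=1}^k\frac{c_j}{t-t_j}\Big)\bigg|\le2k\sqrt p.
\end{equation}
Indeed, this rational function has a simple pole at infinity, whereas every pole of $R^p-R$ has order divisible by $p$. In lowest terms it has $\nu\le k$ finite poles and a numerator of degree $\nu+1$. Our sum omits at most $k-\nu$ points other than these poles, so it is bounded by $2\nu\sqrt p+k-\nu\le 2k\sqrt p$.

We first estimate complete sums involving several iterates of $\psi$.

\begin{lemma}\label{complete}
Let $0\le i_0<i_1<\dots<i_k$ be integers, put $L=i_k-i_0$, and let $g_0,\dots,g_k\in\F_p^n$ with $g_0\ne0$. Then
\[
\bigg|\E_x\,e_p\Big(\sum_{j=0}^k g_j\cdot\psi^{i_j}(x)\Big)\bigg|\le\frac{2k}{\sqrt p}+\frac{2L}{p}.
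\]
\end{lemma}

\begin{proof}
As $\psi$ is a permutation, we may assume $i_0=0$. We may also assume $L<p$, and hence $k<p$, since otherwise the bound is trivial. By Lemma \ref{iterates}, the mean in question differs by at most $2L/p$ from $\E_xF(x)$, where
\[
F(x)=e_p\Big(g_0\cdot x+\sum_{j=1}^k\frac{g_j\cdot A_{i_j}(x)}{b_{i_j}(x)}\Big),
\]
and $F(x)=0$ if a denominator vanishes.

By the same lemma, the linear parts of $b_{i_1},\dots,b_{i_k}$ are nonzero. Together with $x\mapsto g_0\cdot x$ they make at most $p$ nonzero linear forms, whose kernels cover at most $1+p(p^{n-1}-1)<p^n$ points. Choose $w\in\F_p^n$ outside all these kernels.

For every $x$, each $b_{i_j}(x+tw)$ has degree exactly $1$ in $t$. Along the line $x+tw$, the $j$-th fraction is therefore a constant plus $c_j/(t-t_j)$, where $c_j\in\F_p$ and $t_j$ is the root of the denominator. So \eqref{poles} applies with $c=g_0\cdot w\ne0$, and
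\[
|\E_xF(x)|=\bigg|\E_x\,\frac1p\sum_{t\in\F_p}F(x+tw)\bigg|\le\frac{2k}{\sqrt p}.\qedhere
\]
\end{proof}

To treat both discrepancies together, fix integers $r\ge1$ and $a\in\{0,\dots,n-1\}$, and put
\[
\vy_m(x)=(v_{mn+a+1}(x),\dots,v_{mn+a+r}(x)),\qquad m\in\N.
\]
For a finite set $I\subseteq\N$, consider the unnormalised discrepancy
\[
Z(I;x)=Z_{a,r}(I;x)=\sup_B\Big|\#\{m\in I:\vy_m(x)/p\in B\}-|I|\operatorname{vol}(B)\Big|.
\]
It is subadditive: $Z(I\cup J;x)\le Z(I;x)+Z(J;x)$ for disjoint $I$ and $J$. Below, intervals of indices are understood as subsets of $\N$.

\begin{lemma}\label{short}
If $I\subseteq\N$ is an interval with $K$ elements, where $1\le K\le\sqrt p$, then
\[
\|Z(I;\cdot)\|_2\ll_r\sqrt K\,(\log 2K)^r.
\]
\end{lemma}

\begin{proof}
Let $\vh\in\Z^r$ with $0<\|\vh\|_\infty\le K$, and put $S_\vh(x)=\sum_{m\in I}e_p(\vh\cdot\vy_m(x))$. Since $K<p$, the vector $\vh$ is nonzero modulo $p$. As $a+r\le nr$, we can write
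\[
\vh\cdot\vy_m(x)=\sum_{i=0}^{r-1}g_i\cdot\psi^{m+i}(x),
\]
where the $g_i\in\F_p^n$ are independent of $m$ and not all zero.

For $l<m$ in $I$, the difference $\vh\cdot\vy_l-\vh\cdot\vy_m$ involves at most $2r$ iterates of $\psi$, whose exponents differ by at most $K+r$. The earliest iterate with a nonzero coefficient in $\vh\cdot\vy_l$ has coefficient zero in $\vh\cdot\vy_m$, so it does not cancel. Lemma \ref{complete} thus gives $\E_x\,e_p(\vh\cdot\vy_l(x)-\vh\cdot\vy_m(x))\ll_rp^{-1/2}$. Expanding the square,
\[
\|S_\vh\|_2^2\ll_rK+K^2p^{-1/2}\le2K.
\]
Theorem \ref{koksma} with $N=Q=K$ and the triangle inequality for $\|\cdot\|_2$ now give
\[
\|Z(I;\cdot)\|_2\ll_r1+\sum_{0<\|\vh\|_\infty\le K}\frac{\|S_\vh\|_2}{\rho(\vh)}\ll_r\sqrt K\,(\log2K)^r.\qedhere
\]
\end{proof}

It remains to put the short intervals together.

\begin{proof}[Proof of Theorem \ref{main}]
Call $I_{j,k}=[(k-1)2^j,k2^j)$ a \emph{block} if $1\le 2^j\le\sqrt p$ and $1\le k\le p^n$. Summing over all blocks, define
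\[
G(x)=\sum_{j,k}\frac{Z(I_{j,k};x)^2}{k\,2^j(j+1)^{2r}}.
\]
By Lemma \ref{short} we have $\E_xG(x)\ll_r\sum_{j,k}1/k\ll_n(\log p)^2$. By Markov's inequality, all but at most $\Delta p^n/(n+1)$ points $x$ satisfy
\begin{equation}\label{good}
G(x)\ll_{r,n}\Delta^{-1}(\log p)^2.
\end{equation}

Let $1\le N\le p^n$, and let $K$ be the largest power of $2$ not exceeding $\sqrt p$. Cut $[0,N)$, from left to right, into $\lfloor N/K\rfloor$ intervals of length $K$, followed by intervals whose lengths are the powers of $2$ in the binary expansion of the remainder, in decreasing order. The length of each piece divides the lengths of all earlier pieces, so each piece is a block $I_{j,k}$, and it satisfies $k2^j\le N$ and $j+1\le\log_22N$. The number of pieces is $P\ll\log 2N+N/\sqrt p$. Subadditivity and Cauchy--Schwarz give
\[
Z([0,N);x)^2\le P\sum_{\text{pieces }I}Z(I;x)^2\le PN(\log_22N)^{2r}\,G(x).
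\]
Hence every $x$ satisfying \eqref{good} also satisfies, for all $1\le N\le p^n$,
\begin{equation}\label{uniform}
Z_{a,r}([0,N);x)\ll_{r,n}\Delta^{-1/2}\Big(N\log 2N+\frac{N^2}{\sqrt p}\Big)^{1/2}(\log 2N)^r\log p.
\end{equation}

We apply this with $(a,r)=(0,sn)$ and with $(a,r)=(0,s),\dots,(n-1,s)$, which excludes at most $\Delta p^n$ points in total. Since
\[
ND^n_{s,\psi}(N;x)=Z_{0,sn}([0,N);x),
\]
the second bound of the theorem follows. For the first, split the indices in $[0,N)$ by their residue $a$ modulo $n$. If $N_a$ of them have residue $a$, then
\[
ND_{s,\psi}(N;x)\le\sum_{a=0}^{n-1}Z_{a,s}([0,N_a);x).
\]
Terms with $N_a=0$ vanish, each $N_a$ is at most $N$, and the right-hand side of \eqref{uniform} increases with $N$. This gives the first bound.
\end{proof}

\section{Conclusion and further questions}

The discrepancy bounds for fractional jump sequences rest on three facts.
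\begin{itemize}
\item At most $p$ hyperplanes cannot cover $\PP^n$, so the first $p$ iterates of $\Psi$ have non-constant denominators (Lemma \ref{iterates}).
\item In a suitable direction, the phase of each complete sum has a simple pole at infinity on every line (Lemma \ref{complete}).
\item The unnormalised discrepancy is subadditive, so its mean square on blocks of length at most $\sqrt p$ (Lemma \ref{short}) controls all lengths.
\end{itemize}
The argument leaves two natural questions.
\begin{enumerate}
\item The term $p^{-1/4}$ comes from the block length $\sqrt p$, and Lemma \ref{complete} uses cancellation in one variable only. Can this term be reduced when $n\ge2$?
\item Can the factor $\log p$ in Theorem \ref{main} be removed, keeping the bounds simultaneous in $N$?
\end{enumerate}

\end{document}
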